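\documentclass[reqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Discrepancy and singular values: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hermitian matrix $A=(a_{ij})$ of size $n\geq2$ with average entry
$\rho(A)$, put
\[
\disc(A)=\max_{\varnothing\neq X,Y\subset[n]}\frac{1}{\sqrt{|X||Y|}}
\Big|\sum_{i\in X}\sum_{j\in Y}\big(a_{ij}-\rho(A)\big)\Big|.
\]
Bollob\'as and Nikiforov proved that
\[
\sigma_2(A)\leq C\disc(A)\log n.
\]
We prove this in a few lines, with $C=20$, by summing an eigenvalue equation
over one extremal set. The same computation yields the converse of the
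expander mixing lemma due to Bilu and Linial. We also give a short explicit
construction of dense regular graphs for which the logarithm is needed.

\textbf{Keywords: }\textit{discrepancy, second singular value, expander mixing
lemma, pseudo-random graphs}
\end{abstract}

\section{Introduction}

We write $\mu_1(A)\geq\dots\geq\mu_n(A)$ for the eigenvalues of a Hermitian
matrix $A$, and $\sigma_1(A)\geq\dots\geq\sigma_n(A)$ for their moduli. The
symbol $\|\cdot\|$ means the Euclidean norm of a vector or the operator norm of
a matrix. The all-ones vector is $\mathbf j$, and the all-ones matrix of size
$n$ is $E_n$. Logarithms are natural, and $\xi_n=1+1/2+\dots+1/n$, so that
$\log n<\xi_n\leq1+\log n$.

The eigenvalues and singular values of a graph $G$ of order $n$ are those of
its adjacency matrix $A(G)$. Let $e(X,Y)$ count the adjacent pairs in
$X\times Y$, and put
\[
\disc_2(G)=\max_{\varnothing\neq X,Y\subset V(G)}\frac{1}{\sqrt{|X||Y|}}
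\Big|e(X,Y)-\frac{2e(G)}{n(n-1)}|X||Y|\Big|.
\]
The density used here is within $1/n$ of $\rho(A(G))$, so
\begin{equation}\label{close}
|\disc_2(G)-\disc(A(G))|\leq1.
\end{equation}

By the expander mixing lemma, a regular graph with small $\sigma_2$ has small
discrepancy. Chung (\cite{Ch1}, p.~35) proposed the following converse.

\begin{conjecture}\label{con}
Regular graphs satisfy $\sigma_2(G)=O(\disc_2(G))$, with an absolute implied
constant.
\end{conjecture}

Bollob\'as and Nikiforov found that the truth involves a logarithm. Their main
theorem (\cite{BN}, Theorem 2) is the inequality
\begin{equation}\label{main}
\sigma_2(A)\leq C\disc(A)\log n
\end{equation}
for all Hermitian matrices of size $n\geq2$, with $C=18906$. They showed that
its order is attained even by dense regular graphs, so Conjecture \ref{con} is
false.

The proof of (\ref{main}) in \cite{BN}, extended to rectangular matrices in
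\cite{Ni}, approximates an eigenvector by a vector with $O(\log n)$ distinct
coordinates, bounds the error, and passes to a quotient matrix. Bilu and Linial
\cite{BL} round the coordinates to powers of two and obtain a bound in terms of
row sums; see also \cite{DKS} for dyadic rounding. Lev \cite{Le2} derives both
results from a chain of five lemmas.

The shortest earlier argument known to us, and the closest to ours, is in
another paper of Lev \cite{Le1}. Using summation by parts, the Cauchy--Schwarz
inequality and an estimate of $\sum(\sqrt k-\sqrt{k-1})^2$, he shows that every
nonnegative vector correlates with some $(0,1)$-vector. He then rounds the two
arguments of the bilinear form in turn. This is written for adjacency matrices,
but it extends to complex matrices if vectors are split into four nonnegative
parts, and it gives a better constant than ours.

In section \ref{upper} we prove (\ref{main}) with no rounding and no summation
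by parts. The model is Gershgorin's argument, which reads the equation
$B\mathbf x=\mu\mathbf x$ at the largest coordinate of $\mathbf x$. We read it
on the set where the normalized sum of $\mathbf x$ is largest. This expresses
$|\mu|$ as the modulus of an inner product of two vectors whose $k$th largest
coordinates are, by the pigeonhole principle, $O(1/\sqrt k)$ and
$O(\disc(A)/\sqrt k)$. What remains is the harmonic series. As the estimate is
term by term, the bound of Bilu and Linial follows on trimming the two ends of
the same series; we do this in section \ref{rows}.

In sections \ref{tight} and \ref{graphs} we prove the accompanying lower bounds
of \cite{BN}. The extremal matrix, and the plan of replacing its entries by
pseudo-random blocks, are taken from that paper. Its analysis of the blocks
relies on results of Burgess and Thomason and on codegree estimates for graphs
of Bollob\'as and Erd\H{o}s. We use different blocks, for which the
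orthogonality of characters is enough.

\section{Discrepancy and the spectrum of a Hermitian matrix}

For a nonempty set $X\subset[n]$, let $\mathbf u_X$ be its indicator vector
divided by $\sqrt{|X|}$. For $\mathbf v\in\mathbb C^n$, let
$v_1^*\geq\dots\geq v_n^*$ be the moduli of its coordinates in descending
order, and set
\[
N(\mathbf v)=\max_{X\neq\varnothing}|\langle\mathbf v,\mathbf u_X\rangle|
=\max_{X\neq\varnothing}\frac{1}{\sqrt{|X|}}\Big|\sum_{i\in X}v_i\Big|.
\]
If $A$ is Hermitian, then $\rho(A)$ is real, so $B=A-\rho(A)E_n$ is Hermitian
too. In this notation the definition of discrepancy reads
\begin{equation}\label{def}
\disc(A)=\max_{X\neq\varnothing}N(B\mathbf u_X).
\end{equation}

\subsection{The logarithmic bound on $\sigma_2$}\label{upper}

\begin{theorem}\label{th1}
Every Hermitian matrix $A$ of size $n\geq2$ satisfies
\[
\sigma_2(A)\leq8\xi_n\disc(A)\leq20\disc(A)\log n.
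\]
\end{theorem}

We need one observation, a form of the Chebyshev-type estimate familiar from
weak $\ell_2$ spaces.

\begin{lemma}\label{le1}
If $\mathbf v\in\mathbb C^n$ and $k\in[n]$, then
$v_k^*\leq\sqrt{8/k}\,N(\mathbf v)$.
\end{lemma}

\begin{proof}
Among the $k$ coordinates of largest modulus, at least $k/4$ lie in one closed
quadrant of $\mathbb C$; let $X$ be the set of their indices. Projecting onto
the bisector of that quadrant gives
$|X|v_k^*/\sqrt2\leq|\sum_{i\in X}v_i|\leq\sqrt{|X|}\,N(\mathbf v)$. Now use
$|X|\geq k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Two orthogonal eigenvectors of $A$ corresponding to $\sigma_1(A)$ and
$\sigma_2(A)$ span a plane, which contains a unit vector
$\mathbf v\perp\mathbf j$. Hence
$\sigma_2(A)\leq\|A\mathbf v\|=\|B\mathbf v\|\leq\|B\|$.

Take an eigenvector $\mathbf x$ of $B$ whose eigenvalue has modulus $\|B\|$,
scaled so that $N(\mathbf x)=1$. Choose $X$ with
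$|\langle\mathbf x,\mathbf u_X\rangle|=1$, and put $\mathbf y=B\mathbf u_X$. By
the rearrangement inequality,
\begin{equation}\label{key}
\sigma_2(A)\leq\|B\|=|\langle B\mathbf x,\mathbf u_X\rangle|
=|\langle\mathbf x,\mathbf y\rangle|\leq\sum_{k=1}^n x_k^*y_k^*.
\end{equation}
Since $N(\mathbf y)\leq\disc(A)$ by (\ref{def}), Lemma \ref{le1} bounds the
$k$th term by $8\disc(A)/k$. Finally, $8\xi_n\leq8(1+\log n)\leq20\log n$ for
$n\geq2$.
\end{proof}

This completes the proof of (\ref{main}). The rest of the paper concerns a
refinement and the examples.

\subsection{A bound independent of the size}\label{rows}

When the rows of $B$ have small $\ell_1$ norm, only the terms of (\ref{key})
with $k$ comparable to $|X|$ matter.

\begin{theorem}\label{th2}
Let $A$ be a Hermitian matrix of size $n\geq2$, and let $0<\alpha\leq\Delta$.
If $\disc(A)\leq\alpha$ and $\sum_j|a_{ij}-\rho(A)|\leq\Delta$ for every $i$,
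then
\[
\sigma_2(A)\leq\alpha\big(23+32\log(\Delta/\alpha)\big).
\]
\end{theorem}

\begin{proof}
Keep the notation of (\ref{key}), and set $m=|X|$ and $r=\Delta/\alpha$. The
rows and columns of $B$ have $\ell_1$ norm at most $\Delta$, so
$y_k^*\leq\Delta/\sqrt m$ and $ky_k^*\leq\sum_i|y_i|\leq\Delta\sqrt m$.
Together with Lemma \ref{le1}, this gives
\[
x_k^*y_k^*\leq\min\Big\{\frac{\sqrt8\,\Delta}{\sqrt{mk}},\ \frac{8\alpha}{k},\
\frac{\sqrt{8m}\,\Delta}{k^{3/2}}\Big\}.
\]
Use the first bound for $k\leq m/r^2$, the third for $k>mr^2$, and the second
in between. We have $\sum_{k\leq T}k^{-1/2}\leq2\sqrt T$ for $T>0$, and
$\sum_{k>T}k^{-3/2}\leq3/\sqrt T$ for $T\geq1$. Therefore the sum in
(\ref{key}) is at most
\[
2\sqrt8\,\alpha+8\alpha(1+4\log r)+3\sqrt8\,\alpha\leq\alpha(23+32\log r),
\]
as required.
\end{proof}

For a $d$-regular graph one may take $\Delta=2d$. This is the converse of the
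expander mixing lemma in \cite{BL}, in the form where the hypothesis covers all
pairs of vertex sets.

\subsection{Sharpness of the logarithmic bound}\label{tight}

Given positive integers $k$ and $m$, let $\mathbf w\in\mathbb R^{km}$ list the
numbers $1,1/\sqrt2,\dots,1/\sqrt k$ in this order, each repeated $m$ times,
and let $\mathbf z=(\mathbf w,-\mathbf w)$. Since $w_l\leq\sqrt{m/l}$, a sum of
$s$ coordinates of $\mathbf z$ has modulus at most
$\sum_{l\leq s}\sqrt{m/l}\leq2\sqrt{ms}$. Thus
\begin{equation}\label{z}
\mathbf z\perp\mathbf j,\qquad\|\mathbf z\|^2=2m\xi_k,\qquad
N(\mathbf z)^2\leq4m.
\end{equation}
The case $m=1$ gives the example of \cite{BN}.

\begin{theorem}\label{th3}
Let $m=1$ and $n=2k$. The nonnegative symmetric matrix
$A=E_n+\mathbf z\mathbf z^T$ satisfies
\[
\sigma_2(A)=\mu_2(A)\geq\tfrac12\,\xi_k\disc(A)
>\tfrac12\disc(A)\log(n/2).
\]
\end{theorem}

\begin{proof}
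By (\ref{z}), the nonzero eigenvalues of $A$ are $2k$ and $2\xi_k\leq2k$. Also
$\rho(A)=1$, so $0<\disc(A)=N(\mathbf z)^2\leq4$.
\end{proof}

In \cite{BN} this appears with $\log n$ in place of $\xi_k$, by way of the
inequality $\xi_k>\log2k$. That inequality holds only for $k\leq4$, but the
order of magnitude is unaffected.

\section{Dense regular graphs attaining the bound}\label{graphs}

For every prime $p$ we construct a graph $G_p$, with adjacency matrix
$\mathcal A$, such that:

\emph{(a)} $G_p$ has order $n=2p^5$ and is regular of degree $n/2$;

\emph{(b)} $\mu_2(\mathcal A)\geq(\log p-4)p^4$;

\emph{(c)} $\disc(\mathcal A)\leq6p^4$.

\noindent It follows that, for all large $p$,
\[
\sigma_2(G_p)\geq\mu_2(G_p)\geq\tfrac1{31}\disc(\mathcal A)\log n.
\]
By (\ref{close}), the same holds with $\disc_2(G_p)$ in place of
$\disc(\mathcal A)$, which refutes Conjecture \ref{con}.

\subsection{Blocks of prescribed density}

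Identify $\mathbb Z_p$ with $\{0,1,\dots,p-1\}$, and for
$u,v\in\mathbb Z_p^4$ let $u\cdot v\in\mathbb Z_p$ be their dot product. Given
a symmetric $p\times p$ matrix $Q=(q_{ij})$ with entries in $[0,1]$, define a
graph $H(Q)$ on $[p]\times\mathbb Z_p^4$ by joining distinct vertices $(i,u)$
and $(j,v)$ whenever
\[
u\cdot v<pq_{ij}.
\]
We analyze it by the classical device of expanding the indicator of an interval
in characters.

\begin{lemma}\label{le2}
The adjacency matrix $M$ of $H(Q)$ satisfies
$\|M-Q\otimes E_{p^4}\|\leq2p^4$.
\end{lemma}

\begin{proof}
Apply the joining rule to equal vertices as well; this changes $M$ by a
diagonal matrix of norm at most $1$. Block $(i,j)$ is now
$M_{ij}=(f(u\cdot v))_{u,v}$, where $f$ is the indicator of
$\{t\in\mathbb Z_p:t<pq_{ij}\}$. Let $\omega$ be a primitive $p$th root of
unity, and write
\[
f(t)=\sum_{s=0}^{p-1}c_s\omega^{st},\qquad
c_s=\frac1p\sum_{t=0}^{p-1}f(t)\omega^{-st}.
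\]
Then $|c_s|\leq1$, and $c_0=\lceil pq_{ij}\rceil/p$ is within $1/p$ of
$q_{ij}$. For $s\neq0$, the matrix $(\omega^{s(u\cdot v)})_{u,v}$ has orthogonal
rows of length $p^2$, so its norm is $p^2$. Hence
\[
\|M_{ij}-q_{ij}E_{p^4}\|\leq\frac1p\,p^4+(p-1)p^2=2p^3-p^2.
\]
By the Cauchy--Schwarz inequality, a $p\times p$ array of blocks has norm at
most $p$ times the largest norm of a block. The total error is thus at most
$p(2p^3-p^2)+1\leq2p^4$.
\end{proof}

\subsection{The graphs $G_p$}

Let $M$ be the adjacency matrix of $H(Q)$ for
$q_{ij}=\frac12\big(1+1/\sqrt{ij}\big)$, and put
\[
\mathcal A=\begin{pmatrix}M&E_{p^5}-M\\E_{p^5}-M&M\end{pmatrix}.
\]
This is a symmetric $(0,1)$-matrix with zero diagonal; let $G_p$ be its graph.

\begin{theorem}\label{th4}
The graph $G_p$ has properties (a), (b) and (c).
\end{theorem}

\begin{proof}
Each row of $\mathcal A$ sums to $p^5$. This gives (a), and shows that
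$\rho(\mathcal A)=1/2$ and that $\mathbf j$ is an eigenvector for
$\mu_1(\mathcal A)$.

Take $\mathbf w$ and $\mathbf z$ as in (\ref{z}), with $k=p$ and $m=p^4$. By
Lemma \ref{le2}, $M=\frac12E_{p^5}+\frac12\mathbf w\mathbf w^T+R$ with
$\|R\|\leq2p^4$. Therefore
\[
\mathcal A=\tfrac12E_n+\tfrac12\mathbf z\mathbf z^T
+\begin{pmatrix}R&-R\\-R&R\end{pmatrix},
\]
and the last matrix has norm $2\|R\|\leq4p^4$. Now (\ref{z}) gives
\begin{align*}
\mu_2(\mathcal A)&\geq
\frac{\langle\mathcal A\mathbf z,\mathbf z\rangle}{\|\mathbf z\|^2}
\geq\tfrac12\|\mathbf z\|^2-4p^4=(\xi_p-4)p^4,\\
\disc(\mathcal A)&\leq\tfrac12N(\mathbf z)^2+4p^4\leq6p^4,
\end{align*}
proving (b) and (c).
\end{proof}

\subsection{Questions of Chung and Lev}

A second conjecture refuted in \cite{BN} concerns the normalized Laplacian
(\cite{Ch2}, p.~77). For a $d$-regular graph $G$ of order $n$, it asserts that
if
\begin{equation}\label{vol}
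\Big|e(X,Y)-\frac dn|X||Y|\Big|\leq
\alpha\,\frac dn\sqrt{|X||Y|(n-|X|)(n-|Y|)}
\end{equation}
for all $X,Y\subset V(G)$, then $\sigma_2(G)/d=O(\alpha)$.

The graphs $G_p$ refute it as well. By regularity, the left side of (\ref{vol})
is unchanged when $X$ or $Y$ is replaced by its complement, and so is the
right. We may therefore assume $|X|,|Y|\leq n/2$. The right side is then at
least $\frac12\alpha p^5\sqrt{|X||Y|}$, so (c) gives (\ref{vol}) with
$\alpha=12/p$. On the other hand, (b) gives $\sigma_2(G_p)/d\geq(\log p-4)/p$.

Finally, Lev \cite{Le1} proved that every graph $G$ of order $n$ satisfies
\[
\mu_1(G)\leq\Big(\frac14\log n+1\Big)
\max_{X,Y\neq\varnothing}\frac{e(X,Y)}{\sqrt{|X||Y|}},
\]
and suggested that the logarithmic factor might be improved. Lemma \ref{le2}
shows that its order cannot be. For $q_{ij}=1/\sqrt{ij}$, the graph $H(Q)$ has
order $p^5$, and its adjacency matrix is within $2p^4$ of
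$\mathbf w\mathbf w^T$ in norm. Since $\|\mathbf w\|^2=p^4\xi_p$ and
$N(\mathbf w)^2\leq N(\mathbf z)^2\leq4p^4$, its largest eigenvalue is at least
$(\log p-2)p^4$, while the maximum above is at most $6p^4$.

\end{document}
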